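# BRACKETING ENTROPY OF MULTIVARIATE POLYNOMIALS UNDER AN ARBITRARY MEASURE

Claude

*Autonomous unpublished manuscript*

This article determines the bracketing entropy of the unit ball of polynomials of degree at most $m$ in $d$ variables. The entropy is $\binom{m+d}{m}\{\log(1/\varepsilon)+O_d(1)\}$, with a remainder bounded independently of the degree and of the underlying measure. This gives, in every fixed dimension, the order conjectured by Hundrieser and Manole. The bound holds for every monotone norm, including all weighted $L_q$ and Orlicz norms. For the least favorable measure in $L_2$, the remainder is $(\frac12+o(1))\log d$, uniformly in $m$. Local Hellinger entropy bounds follow for density models that need not be bounded away from zero.

**1. Introduction.** Entropy with bracketing is a basic tool in the analysis of maximum likelihood estimators [Wong and Shen (1995), van de Geer (2000)]. A bracket $[l,u]$ is the set of functions $f$ with $l\le f\le u$, and its size is $\|u-l\|$. Let $N(\varepsilon,\mathcal A)$ be the least number of brackets of size at most $\varepsilon$ that cover a class $\mathcal A$, and put $H=\log N$. Let $\mathcal P_{m,d}$ be the space of real polynomials of degree at most $m$ on $\mathbb R^d$. Its dimension is $D=\binom{m+d}{m}$. The problem is to evaluate $H(\varepsilon,\mathcal B)$ for

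$$\mathcal B=\{p\in\mathcal P_{m,d}:\|p\|\le1\},$$

where the norm is, for instance, that of $L_2(\nu)$. Since a bracket has diameter at most its size, comparison of volumes gives

$$H(\varepsilon,\mathcal B)\ge D\log(1/\varepsilon). \tag{1.1}$$

Upper bounds are usually obtained in one of two ways.

The first compares the given norm with the supremum norm, as in Birgé and Massart (1998). This can match (1.1) when $\nu$ is regular and the space has a localized basis. It does not apply when the polynomials are unbounded on the support of $\nu$.

The second discretizes the coefficients in an orthonormal basis and applies the Cauchy–Schwarz inequality. It works for every $\nu$ and gives

$$H(\varepsilon,\mathcal B)\le D\log(5\sqrt D/\varepsilon),\qquad 0<\varepsilon\le1. \tag{1.2}$$

In statistical applications the degree grows with the sample size, while localization makes constant values of $\varepsilon$ the relevant ones. In that range (1.2) exceeds (1.1) by a factor of order $\log m$, and this factor passes into the risk bound.

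Hundrieser and Manole (2026) used convex geometry to obtain the sharp bracketing entropy of polynomial families on the line. They applied it to the nonparametric maximum likelihood estimator of a univariate Gaussian mixture. Their Section 5 identifies the multivariate entropy bound as a key obstacle to extending that work, and conjectures the order $\binom{m+d}{m}\log(1/\varepsilon)$. To our knowledge, (1.2) has been the best order available for general $\nu$ when $d\ge2$.

We prove that

$$H(\varepsilon,\mathcal B)\le D\log(C_d/\varepsilon),\qquad 0<\varepsilon\le1,$$

with an explicit constant $C_d$ depending on $d$ alone. The bound covers every measure and every monotone norm, so it gives the conjectured order under any choice of weight and $L_q$ normalization. We also show that $C_d$ must be at least of order $\sqrt d$, for every degree.

Our brackets have the form $p\pm\varepsilon F/2$, where the width function $F$ is chosen by the determinant maximization of Lewis (1978). Their number is controlled by the volume of the set of polynomials bounded by $F$. This set is an intersection of slabs. Volume bounds for finitely many slabs go back to Gluskin (1989) and Ball and Pajor (1990), and we treat infinitely many by the small ball argument of Talagrand (1993). That argument needs covering numbers for the normals of the slabs, which lie on an algebraic variety. The usual real algebraic estimates [Yomdin and Comte (2004)] have constants depending on the ambient dimension, which here is $D$. We avoid this dependence by passing to the complex variety.

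Section 2 constructs the brackets and relates them to the two usual methods. The upper bounds are stated in Section 3, and their sharpness is examined in Section 4. Section 5 treats Hellinger brackets. Section 6 contains some extensions and describes the remaining gap. The proofs are collected in Section 7.

**2. Brackets with a common width.** A *monotone norm* is a homogeneous, subadditive functional $\|\cdot\|$ on measurable real functions, with values in $[0,\infty]$, such that $|f|\le|g|$ implies $\|f\|\le\|g\|$. Let $E$ be a space of measurable functions of dimension $D\ge1$. Except in Section 6.1, we assume that $0<\|p\|<\infty$ for all nonzero $p\in E$. Write $\mathcal B$ for the unit ball of $E$.

For a basis $\varphi=(\varphi_1,\dots,\varphi_D)$ of $E$, put

$$p_a(x)=\langle a,\varphi(x)\rangle,\qquad F(x)=|\varphi(x)|,$$

where $|\cdot|$ is the Euclidean length. Scale the basis so that $\|F\|=1$, and define two symmetric convex bodies in $\mathbb R^D$:

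$$B=\{a:\|p_a\|\le1\},\qquad Q=\{a:|p_a(x)|\le F(x)\text{ for all }x\}.$$

Monotonicity gives $Q\subset B$. The functions with coefficients in $a+(\varepsilon/2)Q$ all lie in the bracket

$$[\,p_a-\varepsilon F/2,\ p_a+\varepsilon F/2\,], \tag{2.1}$$

which has size $\varepsilon$. Thus it suffices to cover $B$ by translates of $(\varepsilon/2)Q$.

EXAMPLE 1 (Constant width). For trigonometric polynomials under the uniform distribution, the usual basis gives $F\equiv1$. Then $Q$ is the unit ball of the supremum norm, and the construction is the first method of Section 1.

EXAMPLE 2 (Cauchy–Schwarz bound). In $L_2(\nu)$, let $\sqrt D\,\varphi$ be orthonormal. Then $B$ is the Euclidean ball of radius $\sqrt D$, and $Q$ contains the Euclidean unit ball. Using only this inclusion leads to (1.2).

The next proposition supplies a suitable basis for any monotone norm.

PROPOSITION 1. *For every basis with $\|F\|=1$ and every $\varepsilon>0$,*

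$$N(\varepsilon,\mathcal B)\le\Big(1+\frac4\varepsilon\Big)^D\frac{\operatorname{vol}B}{\operatorname{vol}Q}. \tag{2.2}$$

*The basis can be chosen so that $\operatorname{vol}B\le(\pi e)^D$.*

It remains to bound the volume of $Q$ from below. The bound must hold for every basis, because the basis in Proposition 1 depends on the norm.

**3. Entropy bounds.** For $\varphi(x)\ne0$, let $[\varphi(x)]$ be the corresponding point of complex projective space $\mathbb{CP}^{D-1}$. We say that $E$ has *type* $(r,\Delta)$ if these points lie in a finite union of irreducible projective varieties, each of dimension at most $r$, whose degrees sum to at most $\Delta$. This property does not depend on the basis. It is also preserved when all functions in $E$ are multiplied by one weight function, provided that they remain linearly independent. Define

$$s=1+r+\log_+(\Delta/D), \tag{3.1}$$

where $\log_+t=\max(\log t,0)$.

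THEOREM 1. *Suppose that $E$ has type $(r,\Delta)$. Then $\operatorname{vol}Q\ge(8\sqrt s)^{-D}$ for every basis. Consequently, for every monotone norm and $0<\varepsilon\le1$,*

$$H(\varepsilon,\mathcal B)\le D\log\frac{350\sqrt s}{\varepsilon}. \tag{3.2}$$

For $E=\mathcal P_{m,d}$, the points $[\varphi(x)]$ lie on the Veronese variety, which has dimension $d$ and degree $m^d$. Since $D\ge\max(1,m^d/d!)$,

$$\Delta/D\le\min(m^d,d!)\le\{\min(m,d)\}^d.$$

Hence $s\le d\{2+\log\min(m,d)\}$. In other words, the degree of the variety and the dimension of the space grow at the same rate in $m$, and only their ratio enters (3.2). Together with (1.1), this gives the main result.

THEOREM 2. *Let $m,d\ge1$, $E=\mathcal P_{m,d}$ and $D=\binom{m+d}{m}$. For every monotone norm and $0<\varepsilon\le1$,*

$$D\log\frac1\varepsilon\ \le\ H(\varepsilon,\mathcal B)\ \le\ D\log\frac{350\sqrt{d\{2+\log\min(m,d)\}}}{\varepsilon}. \tag{3.3}$$

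In particular, for $\varepsilon\le1/2$ the entropy has order $\binom{m+d}{m}\log(1/\varepsilon)$, with constants depending only on $d$. The brackets in the upper bound hold at every point. The numerical constants have not been optimized.

**4. Sharpness in the dimension.** We next ask whether the dependence on $d$ in (3.3) is necessary. Volume ratios of order $d^{-1/2}$ per coordinate are known for forms of fixed degree on the sphere [Blekherman (2006)]. The following theorem shows that the least favorable measure forces a loss of this order however large the degree is.

THEOREM 3. *For all $m,d\ge1$ there is a compactly supported probability measure $\nu$ on $\mathbb R^d$ such that the unit ball of $\mathcal P_{m,d}$ in $L_2(\nu)$ satisfies*

$$H(\varepsilon,\mathcal B)\ge D\log\frac{\sqrt d}{26\,\varepsilon}\qquad\text{for all }\varepsilon>0. \tag{4.1}$$

*This remains true if brackets are required to hold only $\nu$-almost everywhere.*

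Let $H^*_{m,d}(\varepsilon)$ be the supremum of the $L_2(\nu)$ entropy over $\nu$. Theorems 2 and 3 give

$$\frac{H^*_{m,d}(\varepsilon)}{\binom{m+d}{m}}=\log\frac1\varepsilon+\frac12\log d+O\big(\log\log\{2+\min(m,d)\}\big) \tag{4.2}$$

for $0<\varepsilon\le1$, with an absolute implied constant. Thus the conjectured order holds in each fixed dimension, but its constant cannot be uniform in both the dimension and the measure.

**5. Hellinger brackets.** Let $h(f,f')^2=\int(\sqrt f-\sqrt{f'})^2\,d\mu$, and let $H_h$ denote entropy with nonnegative brackets whose size is measured by $h$. For a class $\mathcal F$ of densities and $f_0\in\mathcal F$, write

$$\mathcal F(\delta)=\{f\in\mathcal F:h(f,f_0)\le\delta\}.$$

When likelihood ratios are unbounded, this set need not be comparable to a weighted $L_2$ ball. It can still be handled by a monotone norm, to which Theorem 1 applies.

THEOREM 4. *Let $E$ be a space of integrable functions of type $(r,\Delta)$, no nonzero member of which vanishes almost everywhere. Let $R\ge0$ be a measurable function such that each $f\in\mathcal F$ satisfies $|f-v|\le R$ for some $v\in E$. If $0<\varepsilon\le\delta$ and $\int R\,d\mu\le\varepsilon^2/56$, then, for every $f_0\in\mathcal F$,*

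$$H_h(\varepsilon,\mathcal F(\delta))\le2D\log\frac{200\,s^{1/4}\delta}{\varepsilon}. \tag{5.1}$$

5.1. *Polynomial multiples of a density.* Let $g$ be a Lebesgue density on $\mathbb R^d$ with finite moments of order $m$. Let $\mathcal F$ consist of all densities $gp$ with $p\in\mathcal P_{m,d}$. This includes squared polynomial adjustments of a fixed density, of the kind used by Gallant and Nychka (1987). Theorem 4 with $R=0$ gives

$$\int_0^\delta H_h(\varepsilon,\mathcal F(\delta))^{1/2}\,d\varepsilon\le C\delta\sqrt{D\log(d+1)} \tag{5.2}$$

for an absolute constant $C$.

We use the following case of Theorem 7.4 of van de Geer (2000). Suppose that the entropy integral for the densities $(f+f_0)/2$ within distance $\delta$ of $f_0$ is at most $A\delta$ for all $\delta>0$, where $A\ge1$. Then a maximum likelihood estimator based on $n$ independent observations from $f_0$ satisfies $P\{h(\hat f,f_0)^2>t\}\le Ce^{-nt/C}$ for $t\ge CA^2/n$.

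Since $\mathcal F$ is convex, (5.2) verifies this condition. Every measurable maximum likelihood estimator over a subfamily of $\mathcal F$ containing $f_0$ therefore satisfies

$$\mathbb E\,h(\hat f,f_0)^2\le C\log(d+1)\binom{m+d}{m}\frac1n.$$

The constant is absolute. In particular, it does not depend on the tails of $g$ or on the zeros of $f_0$.

5.2. *Gaussian location mixtures.* Let $\phi$ be the standard normal density on $\mathbb R^d$. Let $\mathcal F$ consist of the mixtures

$$f(x)=\phi(x)\int e^{\langle\theta,x\rangle-|\theta|^2/2}\,dG(\theta),$$

where $G$ is supported in a fixed ball $\{|\theta|\le b\}$. Truncate the series of $e^{\langle\theta,x\rangle}$ at degree $m$. The approximation hypothesis of Theorem 4 then holds with

$$E=\phi\,\mathcal P_{m,d},\qquad R(x)=\phi(x)\frac{(b|x|)^{m+1}e^{b|x|}}{(m+1)!}.$$

The Cauchy–Schwarz inequality and the Gaussian moment bounds give $\int R\le(C_{b,d}/\sqrt{m+1})^{m+1}$. Thus a degree of order $\log(1/\varepsilon)/\log\log(1/\varepsilon)$ suffices. For all sufficiently small $\varepsilon$, all $\delta\ge\varepsilon$ and all $f_0\in\mathcal F$, we obtain

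$$H_h(\varepsilon,\mathcal F(\delta))\le C_{b,d}\Big\{\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\Big\}^d\log\frac{2\delta}{\varepsilon}.$$

**6. Supplements.** We record two extensions and one unresolved point.

6.1. *Degenerate measures.* Suppose that some nonzero polynomials vanish $\nu$-almost everywhere. Choose a complement of this null space in $\mathcal P_{m,d}$, of dimension $D'\ge1$. Linear projection increases neither the dimension nor the degree of a variety, so the complement has type $(d,m^d)$. Its index (3.1) satisfies

$$s'\le s+\log(D/D')\le sD/D'.$$

Since $D'\log(D/D')\le D-D'$, the bound (3.2) for the complement is at most the bound for the whole space. The upper bound in (3.3) therefore holds in $L_q(\nu)$ for such measures too, with brackets understood almost everywhere.

6.2. *Other spaces.* Piecewise polynomials on $k$ measurable cells of positive Lebesgue measure have dimension $k\binom{m+d}{m}$ and type $(d,km^d)$. The index $s$ does not depend on the number or shapes of the cells. Trigonometric polynomials of degree at most $m$ in each of $d$ variables have dimension $(2m+1)^d$ and type $(d,d!(2m)^d)$, by the degree formula for the Segre–Veronese embedding. In both cases Theorem 1 gives $H\le D\log(C_d/\varepsilon)$ for every monotone norm.

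6.3. *The remaining gap.* The constants inside the logarithms in (3.3) and (4.1) differ by a factor of order $\{1+\log\min(m,d)\}^{1/2}$. This factor is bounded if either $m$ or $d$ is bounded. We do not know whether it is needed when both tend to infinity. It affects only the error term in (4.2).

**7. Proofs.** Write $v_k$ for the volume of the Euclidean unit ball in $\mathbb R^k$, and recall that $v_k\le(2\pi e/k)^{k/2}$. We use the following classical results. Facts (a)–(c) are in Schneider (2014). For (d), see Griffiths and Harris (1978) and Chirka (1989).

(a) *Blaschke–Santaló inequality.* A symmetric convex body $Z\subset\mathbb R^k$ and its polar satisfy $\operatorname{vol}Z\cdot\operatorname{vol}Z^\circ\le v_k^2$.

(b) *Volume of a zonoid.* If $Z\subset\mathbb R^k$ has support function $a\mapsto\int|\langle a,u\rangle|\,d\sigma(u)$, then

$$\operatorname{vol}Z=\frac{2^k}{k!}\int|\det(u_1,\dots,u_k)|\,d\sigma^{\otimes k}.$$

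(c) *Urysohn's inequality.* If $K\subset\mathbb R^k$ is compact and convex and $U$ is uniform on the unit sphere, then $\operatorname{vol}K\le v_k(\mathbb E\sup_{b\in K}\langle b,U\rangle)^k$.

(d) *Theorems of Wirtinger and Lelong.* Normalize the Fubini–Study metric so that the distance between the classes of unit vectors $u,v$ is $\arccos|\langle u,v\rangle|$. An irreducible projective variety of dimension $k$ has volume $\pi^k/k!$ times its degree. An analytic subset of $\mathbb C^n$ of pure dimension $k$ has Euclidean volume at least $\pi^kt^{2k}/k!$ in the ball of radius $t$ about any of its points.

(e) *Šidák's inequality* [Šidák (1967)]. The standard Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. By a monotone limit, countably many slabs are allowed.

(f) *Alexander–Hirschowitz theorem* [Alexander and Hirschowitz (1995)]. Let $m\ge3$, $d\ge5$ and $k(d+1)\le\binom{m+d}{m}$. The values and first partial derivatives at $k$ general points are linearly independent functionals on $\mathcal P_{m,d}$. The points can be taken real, because a nonzero minor cannot vanish at all real configurations.

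PROOF OF PROPOSITION 1. Choose a maximal family of points $a_j\in B$ whose pairwise differences lie outside $(\varepsilon/2)Q$. The sets $a_j+(\varepsilon/2)Q$ cover $B$. The sets $a_j+(\varepsilon/4)Q$ are disjoint and lie in $(1+\varepsilon/4)B$. Comparing volumes and using (2.1) proves (2.2).

The map $\varphi\mapsto\|\,|\varphi|\,\|$ is a norm on $E^D$. On its unit ball, maximize the absolute determinant of $\varphi$ relative to a fixed basis. A maximizer is a basis with $\|F\|=1$. By maximality,

$$|\det A|^{1/D}\le\big\|\,|A\varphi|\,\big\|\qquad\text{for every }D\times D\text{ matrix }A. \tag{7.1}$$

For a continuous function $\psi$ on the unit sphere $S\subset\mathbb R^D$, define

$$\|\psi\|_*=\|F\,\psi(\varphi/F)\|,$$

where the product is zero on $\{F=0\}$. This is a seminorm, with $\|1\|_*=1$ and $\|\psi\|_*\le\sup|\psi|$.

For a symmetric matrix $T$, put $q_T(u)=\langle Tu,u\rangle$. As $t\downarrow0$, we have $|(I+tT)u|=1+tq_T(u)+O(t^2)$ uniformly on $S$. Thus (7.1) and the triangle inequality give

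$$1+\frac tD\operatorname{tr}T\le1+t\|q_T\|_*+O(t^2).$$

The linear functional $q_T\mapsto D^{-1}\operatorname{tr}T$ is therefore dominated by $\|\cdot\|_*$. By the Hahn–Banach and Riesz theorems, it extends to a signed measure $\sigma$ on $S$ with $|\int\psi\,d\sigma|\le\|\psi\|_*$. This measure has total variation at most one. Taking $T=I$ shows that its total mass is one. Hence it is a probability measure, and

$$\int uu^{\mathsf T}d\sigma(u)=I/D,\qquad\int|\langle a,u\rangle|\,d\sigma(u)\le\|p_a\|. \tag{7.2}$$

Let $Z$ be the zonoid associated with $\sigma$ in (b). The second relation in (7.2) says that $B\subset Z^\circ$. We bound $\operatorname{vol}Z$ from below by an estimate due to Ball (1991). A determinant of unit vectors has absolute value at most one, so

$$\operatorname{vol}Z\ge\frac{2^D}{D!}\int\det(u_1,\dots,u_D)^2\,d\sigma^{\otimes D}=2^D\det(I/D)=(2/D)^D.$$

Now (a) yields $\operatorname{vol}B\le(2\pi e/D)^D(D/2)^D=(\pi e)^D$. □

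The next lemma is the only step of the upper bound that uses the algebraic structure. Its bound does not involve $D$.

LEMMA 1. *Suppose that $E$ has type $(r,\Delta)$, and let $0<\eta\le1$. For any basis, a family of points $[\varphi(x)]$ with pairwise Fubini–Study distances greater than $\eta$ has at most $\Delta(3/\eta)^{2r}$ members.*

PROOF. Consider the members lying on one component $V$, of dimension $k\le r$. If $k=0$, there is at most one. Otherwise, make a unitary change of coordinates so that a given member is the origin of an affine chart. The projective ball of radius $\eta/2$ about it is $\{|z|<t\}$, where $t=\tan(\eta/2)$. In this chart the metric is

$$\frac{(1+|z|^2)|dz|^2-|\langle z,dz\rangle|^2}{(1+|z|^2)^2}\ \ge\ \frac{|dz|^2}{(1+|z|^2)^2}.$$

By Lelong's inequality, the part of $V$ in the ball has Fubini–Study volume at least

$$\frac{\pi^k}{k!}\Big(\frac t{1+t^2}\Big)^{2k}=\frac{\pi^k}{k!}\Big(\frac{\sin\eta}2\Big)^{2k}\ge\frac{\pi^k}{k!}\Big(\frac\eta3\Big)^{2r}.$$

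The balls about different members are disjoint. By Wirtinger's theorem, their number is at most $(\deg V)(3/\eta)^{2r}$. Summing over the components gives the result. □

PROOF OF THEOREM 1. Put $\mathcal U=\{\varphi(x)/F(x):F(x)>0\}$, so that

$$Q=\Big\{a:\sup_{u\in\mathcal U}|\langle a,u\rangle|\le1\Big\}.$$

For $j\ge0$, choose a maximal subset $\mathcal U_j\subset\mathcal U$ with pairwise projective distances greater than $2^{-j}$. Lemma 1 gives

$$|\mathcal U_j|\le\Delta\,9^r4^{rj}.$$

Every point of $\mathcal U$ is within Euclidean distance $2^{-j}$ of $\pm\mathcal U_j$. For $j\ge1$, assign to each $u\in\mathcal U_j$ a point $u'\in\pm\mathcal U_{j-1}$ with $|u-u'|\le2^{1-j}$.

Set $t_j=\sqrt{6s(j+1)}$. Let $K$ be the set of $a\in\mathbb R^D$ such that

$$|\langle a,u\rangle|\le t_0\quad(u\in\mathcal U_0),\qquad|\langle a,u-u'\rangle|\le2^{1-j}t_j\quad(u\in\mathcal U_j,\ j\ge1).$$

Let $a\in K$. Summing along the chain from a net point down to level zero, and then using the density of the nets, gives

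$$\sup_{u\in\mathcal U}|\langle a,u\rangle|\le\sqrt{6s}\Big(1+2\sum_{j\ge1}2^{-j}\sqrt{j+1}\Big)\le\sqrt{6s}\,(1+2\sqrt3)\le11\sqrt s.$$

The second inequality is Jensen's. Thus $K\subset11\sqrt s\,Q$.

Let $\gamma$ be the standard Gaussian measure. Each slab at level $j$ has measure at least

$$1-e^{-t_j^2/2}\ge\exp(-2e^{-t_j^2/2}).$$

Since $\log9<3$ and $\log4<3$, definition (3.1) gives

$$|\mathcal U_j|e^{-t_j^2/2}\le\Delta\,9^r4^{rj}e^{-3s(j+1)}\le De^{-3(j+1)}.$$

It follows from (e) that

$$\gamma(K)\ge\exp\Big(-2D\sum_{j\ge0}e^{-3(j+1)}\Big)\ge e^{-D/2}.$$

The Gaussian density is at most $(2\pi)^{-D/2}$. Therefore

$$\operatorname{vol}Q\ge(11\sqrt s)^{-D}(2\pi/e)^{D/2}\ge(8\sqrt s)^{-D}.$$

Insert this bound in Proposition 1. Since $1+4/\varepsilon\le5/\varepsilon$ and $40\pi e<350$, we obtain (3.2). □

Theorem 2 was derived from Theorem 1 in Section 3. For Theorem 3, we concentrate the measure on small spheres, on which a polynomial behaves like a collection of freely varying affine functions.

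LEMMA 2. *Let $x_1,\dots,x_k\in\mathbb R^d$, and let $L_i\subset\mathbb R^d$ be subspaces of dimension $d_i\ge0$, with orthogonal projections $\Pi_i$. Suppose that*

$$p\mapsto\big(p(x_i),\Pi_i\nabla p(x_i)\big)_{i\le k}$$

*is an isomorphism of $\mathcal P_{m,d}$ onto $\bigoplus_i(\mathbb R\oplus L_i)$. Then there is a compactly supported probability measure $\nu$ for which, in $L_2(\nu)$ and with almost everywhere brackets,*

$$N(\varepsilon,\mathcal B)\ge(12\varepsilon)^{-D}\prod_id_i^{d_i/2}\qquad\text{for all }\varepsilon>0.$$

*Here and in the proof, factors with exponent zero are taken to be one.*

PROOF. Let $Z_i$ be uniform on the sphere of radius $\sqrt{d_i}$ in $L_i$, with $Z_i=0$ if $d_i=0$. For $0<\eta\le1$, let $\nu$ be the sum of the laws of $x_i+\eta Z_i$. It has total mass $k$. Normalizing it does not change $N(\varepsilon,\mathcal B)$, because the ball and the bracket sizes are rescaled together.

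We compute volumes in the coordinates

$$\alpha=(a_i,b_i)_{i\le k},\qquad a_i=p(x_i),\quad b_i=\eta\,\Pi_i\nabla p(x_i).$$

By hypothesis, the coefficients of $p$ are $O(|\alpha|/\eta)$. Taylor's formula then gives

$$|p(x_i+\eta Z_i)-a_i-\langle b_i,Z_i\rangle|\le\kappa\eta|\alpha|, \tag{7.3}$$

where $\kappa$ depends on neither $p$ nor $\eta$. Fix $\eta$ with $\kappa\eta\sqrt k\le1/2$. Since $\sum_i\mathbb E(a_i+\langle b_i,Z_i\rangle)^2=|\alpha|^2$, we have

$$|\alpha|/2\le\|p\|\le3|\alpha|/2. \tag{7.4}$$

In particular, $\mathcal B$ contains a cube of side $D^{-1/2}$, so its volume is at least $D^{-D/2}$.

The polynomials in a bracket $[l,u]$ of size at most $\varepsilon$ lie in a translate of $\varepsilon K$, where

$$K=\{p:|p|\le w\ \ \nu\text{-almost everywhere}\},\qquad w=(u-l)/\varepsilon.$$

The set $K$ is compact and convex. Since $\|w\|\le1$, (7.4) gives $|\alpha|\le2$ on $K$. Put

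$$W_i(z)=w(x_i+\eta z)+2\kappa\eta,\qquad\omega_i=\{\mathbb EW_i(Z_i)^2\}^{1/2}.$$

Then $(\sum_i\omega_i^2)^{1/2}\le1+2\kappa\eta\sqrt k\le2$. By (7.3), almost surely,

$$|a_i+\langle b_i,Z_i\rangle|\le W_i(Z_i)\qquad\text{for all }p\in K.$$

A countable dense subset of $K$ provides a common exceptional set.

Taking expectations gives $|a_i|\le\omega_i$. Comparing the inequalities at $Z_i$ and $-Z_i$ gives

$$\mathbb E\sup_{p\in K}\langle b_i,Z_i\rangle\le\tfrac12\mathbb E\{W_i(Z_i)+W_i(-Z_i)\}\le\omega_i.$$

Apply (c) to the projection of $K$ on each coordinate block $b_i$. This yields

$$\operatorname{vol}K\le\prod_i2\omega_i\Big(\frac{2\pi e}{d_i}\Big)^{d_i/2}\Big(\frac{\omega_i}{\sqrt{d_i}}\Big)^{d_i}.$$

List each $\omega_i$ once and each $\omega_i/\sqrt{d_i}$ exactly $d_i$ times. The resulting $D$ numbers have sum of squares at most $8$, so their product is at most $(8/D)^{D/2}$. Since $2\le\sqrt{2\pi e}$,

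$$\operatorname{vol}K\le(16\pi e/D)^{D/2}\prod_id_i^{-d_i/2}\le12^DD^{-D/2}\prod_id_i^{-d_i/2}.$$

Each bracket covers at most $\varepsilon^D$ times this volume. Comparison with the volume of $\mathcal B$ proves the lemma. □

PROOF OF THEOREM 3. For $d\le4$, apply (1.1) to the uniform distribution on a cube. Let $d\ge5$. Since $12e^{2/e}<26$, it suffices to satisfy the hypothesis of Lemma 2 with

$$\prod_id_i^{d_i/2}\ge\big(e^{-2/e}\sqrt d\big)^D. \tag{7.5}$$

We use the inequality $d^{1/d}\le e^{1/e}$ in each of the following cases.

If $m=1$, take one point and $L_1=\mathbb R^d$. The product is $d^{(D-1)/2}$, which satisfies (7.5).

If $m=2$, take $x_0=0$ and $L_0=\{0\}$. For $1\le i\le d$, let $x_i$ be the $i$th coordinate vector and let $L_i$ be the span of the first $i$ coordinate vectors. There are $\sum_{i=0}^d(i+1)=D$ functionals. Suppose that all of them vanish at $p$. Then $p$ vanishes on $L_0$. If it vanishes on $L_{i-1}$, its restriction to $L_i$ is the $i$th coordinate times an affine function. The conditions at $x_i$ force this affine function to be zero. By induction $p=0$, so the map in Lemma 2 is an isomorphism. Further,

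$$(i/d)^{i/2}\ge e^{-d/(2e)},\qquad d^2\le2D,\qquad\sum_{i=1}^di=D-(d+1)\ge D(1-2/d).$$

These inequalities give $\prod_ii^{i/2}\ge d^{D/2}d^{-D/d}e^{-D/e}$, and (7.5) follows.

If $m\ge3$, put $k_0=\lfloor D/(d+1)\rfloor$. By (f), there are $k_0$ points at which values and full gradients are independent functionals. Point evaluations span the dual space, so we can complete these functionals to a basis by adding points with $L_i=\{0\}$. Since $d(d+1)\le2D$,

$$k_0d\ge D-\frac D{d+1}-d\ge D\Big(1-\frac3d\Big).$$

The product in (7.5) is therefore $d^{k_0d/2}\ge(e^{-3/(2e)}\sqrt d)^D$, as required. □

PROOF OF THEOREM 4. With the convention $0/0=0$, define

$$\rho(v)=\int\frac{v^2}{f_0+|v|}\,d\mu,\qquad\|v\|=\inf\{c>0:\rho(v/c)\le4\delta^2\}.$$

The integrand is convex in $v$ and increasing in $|v|$. Hence this is a monotone norm. It is positive on nonzero members of $E$, and it satisfies $\|v\|\le\int|v|\,d\mu/(4\delta^2)$. For $f\in\mathcal F(\delta)$,

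$$(f-f_0)^2\le4(\sqrt f-\sqrt{f_0})^2(f_0+|f-f_0|),$$

so $\|f-f_0\|\le1$.

Set $\eta=\varepsilon^2/(28\delta^2)$. The assumption on $R$ gives $\|R\|\le\eta/8$. Each difference $f-f_0$ with $f\in\mathcal F(\delta)$ is pointwise within $2R$ of a member of $E$, and that member has norm at most $2$. By Theorem 1, the ball $2\mathcal B$ is covered by at most

$$(1400\sqrt s/\eta)^D\le(200\,s^{1/4}\delta/\varepsilon)^{2D}$$

brackets of size at most $\eta/2$. Widen each by $2R$ on both sides. The resulting brackets have size at most $\eta$ and cover the differences $f-f_0$. Discard those that contain no such difference.

Let $[l,u]$ be a remaining bracket, and fix $f\in\mathcal F(\delta)$ with $l\le f-f_0\le u$. Put

$$L=(f_0+l)_+,\qquad U=f_0+u,\qquad W=u-l.$$

The brackets $[L,U]$ cover $\mathcal F(\delta)$, so it remains to show that $h(L,U)\le\varepsilon$. Monotone convergence gives $\rho(W/\eta)\le4\delta^2$, and convexity then gives $\rho(W)\le4\eta\delta^2$. Since $U\ge f$,

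$$(\sqrt U-\sqrt L)^2\le\min(W,W^2/f),$$

where only the first bound is used when $f=0$.

Let $A=\{f<f_0/4\}$. Outside $A$, the right-hand side is at most $5W^2/(f_0+W)$. Its integral there is thus at most $20\eta\delta^2$.

On $A$ we have $f_0\le4(\sqrt f-\sqrt{f_0})^2$, so $\int_Af_0\,d\mu\le4\delta^2$. Apply the inequality $v\le f_0+v^2/(f_0+v)$, valid for $v\ge0$, to $v=W/\eta$. This gives $\int_AW\,d\mu\le8\eta\delta^2$.

Adding the two contributions, we obtain $h(L,U)^2\le28\eta\delta^2=\varepsilon^2$. □
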